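\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Super-exponential clockwork and the limits of neutrino mass suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine how strongly a clockwork with $n$ gears and bounded
integer couplings can suppress a neutrino Yukawa coupling. With unit couplings,
the completely non-local clockwork gives about $2^{-n}$. We construct an exactly
solvable model with unit couplings that gives less than $\sqrt2\,(n-4)^{-n/2}$,
for $n=4(p+1)$ and every odd prime power $p$. All its gears are heavy. No theory
space with unit couplings can improve on it by more than a factor of 23, whatever
$n$ is. Earlier constructions of such integer matrices reach the bound only up to
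a factor $2^{o(n)}$. For general $n$ we determine the optimum up to a factor
$\exp(n^{o(1)})$. We also prove that the suppression is at most exponential in
every theory space with a bounded spread of couplings and bounded sensitivity to
them. Super-exponential localisation therefore needs couplings that are quantised
or tuned. We extend the construction to the fine-cancellation mechanism and give
benchmark points compatible with $\mu\to e\gamma$.
\end{abstract}

\section{Introduction}
A Dirac neutrino needs a Yukawa coupling of order $10^{-12}$ or less. The
clockwork (CW) mechanism \cite{CI,KR,GM} obtains such a number from a 0-mode
localised in theory space, and it has been applied to neutrinos in
\cite{IKV,HKP}. Later work has added disorder \cite{CS}, links beyond nearest
neighbours \cite{BD,Patel1} and general graphs \cite{Patel2}.

Singh \cite{Singh} showed that non-local links localise the 0-mode even when all
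couplings have the same modulus. His next-to-nearest neighbour (NNN-CW) and
completely non-local (CN-CW) models then need 55 and 40 gears to reach the
neutrino scale. He pointed out that a factorial 0-mode would do better, but that
these models remain exponential. For axions, Choi, Kim and Yun \cite{CKY} had
estimated that a rare choice of $N\times N$ integer anomaly coefficients gives an
enhancement of order $\sqrt{N!}$. Their explicit model with unit coefficients
gives about $2^N$.

The strongest related results are in combinatorics. Building on H{\aa}stad
\cite{Hastad}, Alon and V\~u \cite{AV} constructed sign matrices with inverse
entries of size $n^{n/2}2^{-n-o(n)}$ when $n$ is a power of two. Kuhlmann, Oertel
and Wengiel \cite{KOW} recently perturbed Hadamard matrices at random. They
obtained integer matrices with entries bounded by $q$ whose primitive null vector
has size $2^{-o(n)}q^nn^{n/2}$, which is Hadamard's bound up to a subexponential
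factor. Hong and Li \cite{HL} use Hadamard blocks to build large multipliers in
zero-one systems, and compare with a stronger zero-one result of Prajapati, which
we know only through their paper. Zero-one determinants are smaller than
Hadamard's bound by a factor of about $2^n$.

We share with these works the use of orthogonal sign patterns. The new step is to
interlace two such patterns so that the links fill almost the whole mass matrix
and yet form a nilpotent matrix. This replaces the factor $2^{o(n)}$ by an
absolute constant for infinitely many $n$. It also gives the 0-mode in closed form
and controls the gear masses, both of which a neutrino model needs.

Section 2 sets up the model and the general bound. Section 3 gives the
construction, its extension to every $n$, and the bound for theory spaces with
limited tuning. Section 4 treats fine cancellation and section 5 the
phenomenology. The longer proofs are in the appendices. As in \cite{Singh}, we use
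$\Delta m^2_{21}=7.39\times10^{-5}\,{\rm eV}^2$, and
$\Delta m^2_{32}=2.449\times10^{-3}\,{\rm eV}^2$ (normal hierarchy) or
$-2.509\times10^{-3}\,{\rm eV}^2$ (inverted hierarchy).

\section{Clockwork With Bounded Couplings - Mass Model}
We add $n$ left-handed and $n+1$ right-handed singlets to the Standard Model (SM),
with
\begin{equation}
\mathcal L_{NP}=\mathcal L_{kin}
 -m\sum_{i=1}^{n}\sum_{j=1}^{n+1}\overline{L_i}M_{ij}R_j+{\rm h.c.},\qquad
\mathcal L_{int}=-y\,\bar L_L\widetilde H R_{n+1}+{\rm h.c.}
\end{equation}
The real dimensionless matrix $M$ has rank $n$, so its null vector $\Lambda$ is
unique up to scale. The suppression factor is
\begin{equation}
\eps=|\Lambda_{n+1}|/\|\Lambda\| .
\end{equation}
We always require $\eps\neq0$, since otherwise the neutrino is massless. The gear
masses are $m$ times the singular values of $M$. Let $m_g$ be the smallest of
them, and put $\mu=yv$ with $v=174$ GeV. For $0<\mu<m_g$, appendix
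\ref{app:mass} shows that
\begin{equation}\label{mnu}
\mu\,\eps\sqrt{1-\mu^2/m_g^2}\;\le\; m_\nu\;\le\;\mu\,\eps .
\end{equation}

With continuous couplings, $\eps$ can be tuned arbitrarily close to zero. A fair
comparison of theory spaces must therefore make the couplings discrete or limit
the tuning. We start with the first option and turn to the second in section
\ref{sec:tuning}. For an integer $q\ge1$, let $\eps_{\min}(n,q)$ be the smallest
non-zero $\eps$ over all integer matrices with $|M_{ij}|\le q$. The NNN-CW and
CN-CW benchmarks of \cite{Singh} are of this kind, with $q=1$ or $q=5$.

The standard determinant bound applies. Take $\Lambda_j$ to be $(-1)^j$ times the
minor of $M$ without column $j$. Then $\Lambda_{n+1}$ is a non-zero integer. The
Cauchy--Binet formula and Hadamard's inequality give
$\|\Lambda\|^2=\det MM^T\le[q^2(n+1)]^n$. Hence
\begin{equation}\label{bound}
\eps_{\min}(n,q)\ge\big(q\sqrt{n+1}\big)^{-n}.
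\end{equation}
The CN-CW with unit couplings has $\Lambda=(2^{n-1},\dots,4,2,1,1)$ and
$\eps^{-2}=(4^n+2)/3$, which is far from this limit.

\section{Non-local Clockwork Models}
\subsection{Hadamard CW}
Let $C$ be an $h\times h$ matrix with entries $0,\pm1$ such that
\begin{equation}\label{C}
CC^T=wI,\qquad w\ge1,\qquad C_{ii}=0\ \text{ for all } i .
\end{equation}
This is a weighing matrix of weight $w$ with zero diagonal. Paley's conference
matrices \cite{Paley} satisfy \eqref{C} with $h=p+1$ and $w=p$ for every odd prime
power $p$.

Put $N=2h$ and $n=2N=4h$, and label the components of $N$-vectors by
$0,\dots,N-1$ modulo $N$. Let $Z$ be the cyclic shift, $(Zu)_i=u_{i-1}$, and
define
\begin{equation}
A_{2i+\alpha,\,2j+\beta}=C_{ij}\delta_{\alpha\beta},\qquad
B=ZA^T,\qquad c=Ae_0,\qquad A^\circ=A-c\,e_0^T ,
\end{equation}
where $0\le i,j<h$ and $\alpha,\beta\in\{0,1\}$. Thus $A^\circ$ is $A$ with its
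column $0$ replaced by zeros. We have $A^TA=wI$ and $BA=wZ$.

We write the right-handed fields as $(a,b,r)$, where $a$ and $b$ have $N$
components each and $r=R_{n+1}$ couples to the Higgs. For real $q>0$, the
Hadamard clockwork (HCW) is defined by
\begin{equation}\label{M}
M=\begin{pmatrix}
I-q(A^\circ+B)&-q(A^\circ-B)&-q\,c\\[2pt]
q(A^\circ-B)&I+q(A^\circ+B)&q\,c
\end{pmatrix}_{n\times(n+1)} .
\end{equation}

\begin{theorem}\label{th:main}
Let $\kappa=4q^2w$.
\begin{enumerate}
\item[(i)] Every diagonal entry $M_{ii}$ equals $1$, and every other entry is $0$
or $\pm q$.
\item[(ii)] With $x=(1,\kappa,\dots,\kappa^{N-1})^T$, the 0-mode is
\begin{equation}\label{mode}
a=\tfrac{\kappa}{2}Zx+qAx,\qquad b=\tfrac{\kappa}{2}Zx-qAx,\qquad r=1,
\end{equation}
and
\begin{equation}\label{eps}
\eps^{-2}=1+\frac12\sum_{j=1}^{n}\kappa^j,\qquad\text{so that}\qquad
\eps<\sqrt2\,\kappa^{-n/2}.
\end{equation}
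\item[(iii)] The lightest gear mass differs from $m\sqrt{\kappa/2}$ by at most
$m$. The other $n-1$ differ from $m\sqrt\kappa$ by at most $m$.
\item[(iv)] Let $q$ be a positive integer and $n=4(p+1)$, with $p$ an odd prime
power. For Paley's $C$ we have $\kappa=q^2(n-4)$ and
\begin{equation}\label{opt}
\big(q\sqrt{n+1}\big)^{-n}\le\eps_{\min}(n,q)\le\eps<23\,\big(q\sqrt{n+1}\big)^{-n}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The entry $A^\circ_{ij}$ vanishes unless $i\ne j$ and $i,j$ have the same
parity. Since $N$ is even, $B_{ij}=A_{j,i-1}$ vanishes unless $i,j$ have opposite
parity. So $A^\circ\pm B$ have entries $0,\pm1$ and zero diagonal.

(ii) For an arbitrary vector $(a,b,r)$, put
$x=(r,\,a_1+b_1,\dots,a_{N-1}+b_{N-1})^T$, so that $A^\circ(a+b)+cr=Ax$. The sum
and the difference of the two block rows of $M$, applied to this vector, are
\begin{equation}\label{rows}
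(a+b)-2qB(a-b)\qquad\text{and}\qquad(a-b)-2qAx .
\end{equation}
Both vanish exactly when $a-b=2qAx$ and $a+b=4q^2BAx=\kappa Zx$. The last
equation says that $x_j=\kappa x_{j-1}$ for $1\le j\le N-1$ and that
$a_0+b_0=\kappa x_{N-1}$. The kernel is therefore one-dimensional and is spanned
by \eqref{mode}. Its norm follows from
\[
\|a\|^2+\|b\|^2=\tfrac12\big(\|a+b\|^2+\|a-b\|^2\big)
=\tfrac12(\kappa^2+\kappa)\sum_{j=0}^{N-1}\kappa^{2j}.
\]

(iii) Make the orthogonal change of basis $X=(a+b)/\sqrt2$,
$Y=A^T(a-b)/\sqrt{2w}$, and the same change on the left-handed fields. By
\eqref{rows}, the rows of $M$ become
\begin{equation}\label{chain}
Y_0-\sqrt{\kappa/2}\;r,\qquad
Y_j-\sqrt\kappa\,X_j\ \ (1\le j<N),\qquad
X_{j+1}-\sqrt\kappa\,Y_j\ \ (0\le j<N),
\end{equation}
with $X_N=X_0$. This matrix is $(I\,|\,0)+D$, where $D$ has one non-zero entry in
each row, all in different columns. The singular values of $D$ are
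$\sqrt{\kappa/2}$ once and $\sqrt\kappa$ with multiplicity $n-1$. By Weyl's
inequality, adding $(I\,|\,0)$ moves each of them by at most $1$.

(iv) By (i), $M$ is an admissible integer matrix. By \eqref{eps},
\[
\eps\,\big(q\sqrt{n+1}\big)^n<\sqrt2\left(\frac{n+1}{n-4}\right)^{n/2}
=\sqrt2\,\exp\Big[\big(z+\tfrac32\big)\,{\rm artanh}\frac{5}{2z}\Big],
\qquad z=n-\tfrac32 .
\]
The power series of artanh shows that the right side decreases with $n$. At the
smallest allowed value, $n=16$, it equals $\sqrt2\,(17/12)^8<23$.
\end{proof}

The smallest example can be checked by hand. For
$C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $q=1$ we have
$n=8$, $\kappa=4$ and
\[
a=(144,66,9,36),\qquad b=(112,-62,7,28),\qquad r=1 .
\]
The squared norm is $43691$, in agreement with \eqref{eps}.

Eq.~\eqref{chain} explains the mechanism. The HCW is a rotated form of a
generalised clockwork \cite{HKP}, in which about $n$ links of strength $q$ add in
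quadrature to give one link of strength $q\sqrt{n-4}$. The gear ratio thus grows
with the number of gears, although no single coupling does. Table \ref{tab:cmp}
compares the models. At $n=40$ the HCW gains nineteen orders of magnitude over the
CN-CW.

\begin{table}[h]
\centering
\caption{Suppression factor $\eps$ for couplings of unit modulus. The NNN-CW
0-mode consists of Fibonacci numbers, so that $\eps^{-2}=F_{n+1}F_{n+2}$. The HCW
uses $p=3,5,7,9$.}\label{tab:cmp}
\smallskip
\begin{tabular}{ccccc}
\hline
$n$&NNN-CW&CN-CW&HCW&Bound \eqref{bound}\\
\hline
16&$4.9\times10^{-4}$&$2.6\times10^{-5}$&$3.1\times10^{-9}$&$1.4\times10^{-10}$\\
24&$1.0\times10^{-5}$&$1.0\times10^{-7}$&$3.4\times10^{-16}$&$1.7\times10^{-17}$\\
32&$2.2\times10^{-7}$&$4.0\times10^{-10}$&$9.7\times10^{-24}$&$5.1\times10^{-25}$\\
40&$4.7\times10^{-9}$&$1.6\times10^{-12}$&$1.0\times10^{-31}$&$5.6\times10^{-33}$\\
\hline
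\end{tabular}
\end{table}

The theorem can be compared directly with \cite{AV,KOW}. In case (iv), the vector
\eqref{mode} is integral, and it is primitive because $r=1$. Since
$a_0+b_0=\kappa^{n/2}$, it has a component of modulus at least
\begin{equation}
\tfrac12\,q^n(n-4)^{n/2}>\tfrac1{20}\,q^nn^{n/2}.
\end{equation}
Here we used that $(1-4/n)^{n/2}$ increases with $n$ and that $(3/4)^8>1/10$. By
Hadamard's inequality, no component of the primitive null vector of any admissible
matrix exceeds $q^nn^{n/2}$. Moreover, \eqref{chain} shows that the first $n$
columns of $M$ have determinant $1$. Appending the row $(0,\dots,0,1)$ gives a
unimodular matrix whose inverse has \eqref{mode} as its last column. The largest
possible inverse entry of an integer matrix of order $n+1$ with entries bounded by
$q$ is therefore also determined within a factor of 20.

\subsection{Arbitrary Number of Sites}
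For other values of $n$ we use weighing matrices of nearly full weight, and fill
the remaining sites with an ordinary chain.

\begin{theorem}\label{th:all}
For every $\delta>0$ there is an $n_0$ such that, for all integers $n\ge n_0$ and
$q\ge1$,
\begin{equation}
e^{-1/2}\big(q\sqrt n\big)^{-n}\le\eps_{\min}(n,q)\le
e^{\,n^\delta}\big(q\sqrt n\big)^{-n}.
\end{equation}
\end{theorem}

The proof is in appendix \ref{app:weighing}. The uncertainty in the exponent,
which is $o(n)$ in \cite{KOW}, becomes smaller than any power of $n$.

\subsection{CW With Limited Tuning}\label{sec:tuning}
We now allow arbitrary real couplings, with $1\le|M_{ij}|\le Q$ whenever
$M_{ij}\ne0$. Let $t$ be a site where $|\Lambda_j|$ is largest, and assume that
there is a hierarchy, $|\Lambda_t|>|\Lambda_{n+1}|$. Its Barbieri--Giudice
sensitivity \cite{BG} is
\begin{equation}
\Delta=\max_{i,j}\left|M_{ij}\frac{\partial\ln|\rho|}{\partial M_{ij}}\right|,
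\qquad\rho=\frac{\Lambda_t}{\Lambda_{n+1}} .
\end{equation}

\begin{theorem}\label{th:tuning}
In every such theory space, the gain per gear $g=\eps^{-1/n}$ satisfies
\begin{equation}\label{nogo}
g+\frac1g\le2+Q\Delta .
\end{equation}
In particular, $\eps\ge(2+Q\Delta)^{-n}$.
\end{theorem}

The proof is in appendix \ref{app:tuning}. It assumes nothing about locality or
about the pattern of links.

Up to sign, $\rho$ is a ratio of two minors. Suppose that within each minor all
non-zero terms of the expansion have the same sign. The logarithmic derivatives of
both minors then lie in $[0,1]$, so $\Delta\le1$. This is the case for the CN-CW
with links $-Q$, whose gain tends to $1+Q$. By \eqref{nogo}, no theory space free
of cancellations has a gain above $2+Q$, or above $(3+\sqrt5)/2$ when $Q=1$. The
exponential behaviour found in the examples of \cite{Singh} is thus a general law
for untuned models, and the CN-CW is close to the best of them.

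Conversely, every super-exponential family with bounded $Q$ has $\Delta\to\infty$.
For the HCW the sensitivity is severe. An error in one link can feed the largest
component of \eqref{mode} into the start of the chain \eqref{chain}, so we expect
$\Delta\sim\eps^{-1}$ up to powers of $\kappa$. If its links are regarded as
independent continuous masses, the HCW is a tuned model.

It is nevertheless stable under $M\to D_LMD_R$ with invertible diagonal $D_L$ and
$D_R$. The 0-mode becomes $D_R^{-1}\Lambda$, so $\eps$ changes at most by the
factor $\max_j|(D_R)_{jj}|/\min_j|(D_R)_{jj}|$. This has two consequences.
\begin{itemize}
\item The pattern survives renormalisation. Only $R_{n+1}$ has interactions, so
renormalisation only rescales the last column of $M$.
\item No tuning is needed when the $M_{ij}$ are charges. In a vector clockwork
\cite{GM} with $n+1$ $U(1)$ factors and $n$ Higgs fields of charges $M_{ij}$, the
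vevs and gauge couplings enter only through $D_L$ and $D_R$. Charges $0,\pm1$ then
give a coupling of order $n^{-n/2}$.
\end{itemize}
We do not construct an ultraviolet completion that quantises the fermion masses in
this way.

\section{Fine Cancellation In Non-local Theory Space}
The fine-cancellation mechanism of \cite{Singh} uses an invertible square mass
matrix $m\mathcal H$, with $\nu_L$ coupled to one field $R_j$ and $\nu_R$ to one
field $L_i$, as in \cite{CS}. To leading order in $v/m$, the light mass is
\begin{equation}
m_0=\frac{y_1y_2v^2}{m}\,\big|(\mathcal H^{-1})_{ji}\big| .
\end{equation}
Let $\mathcal H$ be an integer matrix of order $n+1$ with entries bounded by $q$.
A non-zero entry of $\mathcal H^{-1}$ has modulus at least $1/|\det\mathcal H|$.
For the nearest-neighbour chain of \cite{Singh}, Hadamard's inequality bounds this
below by $(\sqrt3\,q)^{-(n+1)}$. For a general theory space the bound is
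$(q\sqrt{n+1})^{-(n+1)}$.

To approach the general bound, add to the HCW one field $L_{n+1}$ with the mass
term $mq\,\overline{L_{n+1}}(a_0+b_0)$. In the basis \eqref{chain}, the new row is
$\sqrt2\,qX_0$, and it fills the only empty column of $D$. Weyl's inequality now
shows that all gear masses are at least $(\sqrt2\,q-1)m$, so $\mathcal H$ is
invertible. The vector \eqref{mode} satisfies
$\mathcal H\Lambda=q\kappa^{n/2}e_{n+1}$, and therefore
\begin{equation}
(\mathcal H^{-1})_{n+1,n+1}=\frac1{q\,\kappa^{n/2}},\qquad
m_0=\frac{y_1y_2v^2}{m\,q^{n+1}(n-4)^{n/2}}\quad\text{for } n=4(p+1).
\end{equation}
By the estimate in the proof of Theorem \ref{th:main}(iv), this is within a factor
$17\sqrt{n+1}$ of the smallest possible non-zero value. Unlike the chain of
\cite{Singh}, this Dirac mass matrix is not symmetric.

\section{Phenomenological Signatures}
\subsection{Benchmark Points}
We take one copy of the HCW for each flavour. The Yukawa matrix has singular
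values $y_\alpha$ and supplies the PMNS matrix $V$. With $n=24$, unit couplings
already give more suppression than neutrinos need, so we choose links weaker than
the site masses, $q=3/4$. Then
\[
\kappa=11.25,\qquad\eps=3.28\times10^{-13},\qquad v\eps=0.0572\ {\rm eV}.
\]
The CN-CW with the same $n$ and links $-3/4$ has $\eps=2.8\times10^{-6}$. For
$m=40$ TeV, Theorem \ref{th:main}(iii) gives $m_g>54$ TeV. By \eqref{mnu}, the
masses are then $y_\alpha v\eps$ with a relative error below $10^{-5}$. Table
\ref{tab:bp} lists the resulting benchmark points.

\begin{table}[h]
\centering
\caption{HCW benchmark points for the observed mass-squared differences.}
\label{tab:bp}
\smallskip
\begin{tabular}{lcccl}
\hline
Hierarchy&$n$&$q$&$m$&$\{y_1,y_2,y_3\}$\\
\hline
Normal&24&$3/4$&40 TeV&$\{0.1,\ 0.181,\ 0.885\}$\\
Inverted&24&$3/4$&40 TeV&$\{0.869,\ 0.882,\ 0.1\}$\\
\hline
\end{tabular}
\end{table}

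\subsection{Branching Ratio of $\mu\to e\gamma$}
The one-loop rate is \cite{IKV,Singh}
\begin{equation}
{\rm Br}(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{8\pi}|\mathcal A|^2,\qquad
\mathcal A=\sum_\alpha V_{\mu\alpha}V^*_{e\alpha}
\sum_j|U_\alpha^{0j}|^2F\Big(\frac{m_{j,\alpha}^2}{m_W^2}\Big).
\end{equation}
Here $U_\alpha^{0j}$ is the overlap of the active neutrino with the $j$th mass
state, and the standard loop function $F$ decreases from $5/3$ to $2/3$. Unitarity
allows us to replace $F$ by $F-F(0)$, whose modulus is at most $1$ and is
negligible for the light states. Appendix \ref{app:mass} bounds the total overlap
with the heavy states by $y_\alpha^2v^2/m_g^2$. Since
$\sum_\alpha|V_{\mu\alpha}V_{e\alpha}|\le1$, both benchmark points satisfy
\begin{equation}
{\rm Br}(\mu\to e\gamma)\le\frac{3\alpha_{\rm em}}{8\pi}
\Big(\frac{y_{\max}v}{m_g}\Big)^4<6\times10^{-14}.
\end{equation}
This is below the MEG II limit of $1.5\times10^{-13}$ \cite{MEG}. The estimate is
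conservative, so smaller values of $m$ may also be allowed. The benchmark gears
are too heavy to appear in Higgs decays or at the LHC.

\section{Conclusion}
Non-local theory spaces can localise a 0-mode faster than any exponential while
all couplings keep the same modulus. For integer couplings bounded by $q$, the
optimal suppression is $(q\sqrt n)^{-n}$. This holds within an absolute constant
when $n=4(p+1)$, and within $\exp(n^{o(1)})$ for general $n$. The Hadamard
clockwork attains it with an explicit 0-mode and heavy gears, and it extends to
the fine-cancellation mechanism. In the other direction, bounded sensitivity and a
bounded spread of couplings force exponential behaviour in every theory space. The
exact constant in \eqref{opt}, the best gain at a given $\Delta$, and a neutrino
model in which the links are quantised remain open.

\appendix
\section{Linear Algebra Results}
\subsection{Light Mass and Mixing}\label{app:mass}
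Put $e=e_{n+1}$. The full mass matrix $\mathcal M$ consists of the row $\mu e^T$
and the block $mM$, so
\[
\mathcal M^T\mathcal M=m^2M^TM+\mu^2ee^T .
\]
This is positive definite because $\eps\ne0$. Its Rayleigh quotient at $\Lambda$
gives $m_\nu\le\mu\eps$. The second term is positive semidefinite, so the other
$n$ masses are at least $m_g$.

Let $\hat m_k$ be the gear masses and $c_k$ the overlaps of the right-handed gears
with $e$, so that $\sum_kc_k^2\le1$. Since $0<m_\nu\le\mu<m_g$, the eigenvalue
equation for a rank-one perturbation gives
\[
\frac{\mu^2\eps^2}{m_\nu^2}=1+\mu^2\sum_k\frac{c_k^2}{\hat m_k^2-m_\nu^2}
\le1+\frac{\mu^2}{m_g^2-\mu^2}=\frac1{1-\mu^2/m_g^2}.
\]
This proves \eqref{mnu}. The active-neutrino diagonal entry of
$\mathcal M\mathcal M^T$ is $\mu^2=\sum_j|U^{0j}|^2m_j^2$. Hence the sum of
$|U^{0j}|^2$ over the heavy states is at most $\mu^2/m_g^2$.

\subsection{Proof of Theorem \ref{th:tuning}}\label{app:tuning}
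The vector $f=e_t/\Lambda_t-e_{n+1}/\Lambda_{n+1}$ is orthogonal to $\Lambda$, so
$f=M^T\lambda$ for some $\lambda$. Varying $M\Lambda=0$ gives
$\delta\ln|\rho|=f^T\delta\Lambda=-\lambda^T\delta M\,\Lambda$. The individual
sensitivities are therefore $\sigma_{ij}=-\lambda_iM_{ij}\Lambda_j$, and they obey
\begin{equation}\label{flow}
\sum_j\sigma_{ij}=0,\qquad\sum_i\sigma_{ij}=\delta_{j,n+1}-\delta_{j,t}.
\end{equation}
Let $\tau_i=\max\{|\Lambda_j|:M_{ij}\ne0\}$. Non-zero couplings have modulus at
least $1$, so $|\lambda_i|\tau_i\le\Delta$.

Arrange the $n+1$ numbers $\max(|\Lambda_j|,|\Lambda_{n+1}|)$ as
$u_0\le\dots\le u_n$, and put $S_k=u_0+\dots+u_k$. Thus $u_0=|\Lambda_{n+1}|$ and
$u_n=|\Lambda_t|$.

Suppose that $u_k<u_{k+1}$. The set $J=\{j:|\Lambda_j|\le u_k\}$ contains $n+1$
but not $t$, so \eqref{flow} gives $\sum_i\sum_{j\in J}\sigma_{ij}=1$. A row
supported inside $J$ contributes zero. Any other row has $\tau_i\ge u_{k+1}$ and
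contributes at most $Q|\lambda_i|S_k$. Hence
\[
\frac{u_{k+1}-u_k}{S_k}\le Q\,(u_{k+1}-u_k)\sum_{i:\,\tau_i\ge u_{k+1}}|\lambda_i| ,
\]
which is also true when $u_k=u_{k+1}$. Eq.~\eqref{flow} for the column $j=n+1$
gives in addition
\[
1\le Q\,u_0\sum_{i:\,\tau_i\ge u_0}|\lambda_i| .
\]
We add these $n+1$ inequalities. The coefficient of $Q|\lambda_i|$ telescopes to
at most $\tau_i$, so
\begin{equation}\label{sum}
1+\sum_{k=0}^{n-1}\frac{u_{k+1}-u_k}{S_k}\le Q\sum_i|\lambda_i|\tau_i\le nQ\Delta .
\end{equation}

Put $g_k=S_{k+1}/S_k\ge1$. Then $u_{k+1}/S_k=g_k-1$ and $u_0/S_0=1$, while
$u_k/S_k=1-1/g_{k-1}$ for $k\ge1$. Since $1/g_{n-1}\le1$, eq.~\eqref{sum} implies
\[
\sum_{k=0}^{n-1}\Big(g_k+\frac1{g_k}-2\Big)\le nQ\Delta .
\]
By convexity of $\cosh$, the geometric mean $\bar g=(S_n/S_0)^{1/n}$ satisfies
$\bar g+1/\bar g\le2+Q\Delta$. Finally
$\|\Lambda\|\le\sum_j|\Lambda_j|\le S_n$, so $1\le g\le\bar g$. This proves
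\eqref{nogo}. \hfill$\square$

\section{Weighing Matrices and Proof of Theorem \ref{th:all}}\label{app:weighing}
A Golay pair of length $k$ is a pair of polynomials $P,P'$, each with $k$
consecutive coefficients $\pm1$ and no others, such that
$P(z)P(1/z)+P'(z)P'(1/z)=2k$. Such pairs exist for all $k=2^i10^j$ with $i,j\ge0$
\cite{Turyn}. The next lemma is a variant of Craigen's construction
\cite{Craigen}. The greedy argument after it is given in \cite{Young}, which
refers to J.~Mark. We claim no novelty for either technique, and include the
details because we need a zero diagonal.

\begin{lemma}\label{lem}
If $\ell\ge1$ is a sum of at most $s$ Golay lengths, then \eqref{C} has a solution
with $h=4^s(4\ell+2)$ and $w=4^{s+1}\ell$.
\end{lemma}

\begin{proof}
Let $Z$ now be the cyclic shift of order $4\ell+2$. Split $\{1,\dots,\ell\}$ into
intervals of the given lengths. For each interval take a Golay pair whose
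exponents fill it, and form the two circulant matrices
\[
P(Z)+P'(Z)^T,\qquad Z^{2\ell+1}\big(P(Z)-P'(Z)^T\big).
\]
Call all these matrices $W_1,\dots,W_{2s}$, adding zero matrices if necessary. The
cross terms cancel within each pair, so $\sum_jW_jW_j^T=4\ell I$. An interval $K$
gives the exponent sets $\pm K$ and $2\ell+1\pm K$. Modulo $4\ell+2$, these sets
are pairwise disjoint, are invariant under negation and do not contain $0$.

Let $\psi_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_+\otimes I_2^{\otimes(2s-j)}$,
with $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, be the
Jordan--Wigner matrices of order $4^s$. They satisfy $\{\psi_i,\psi_j\}=0$ and
$\{\psi_i,\psi_j^T\}=\delta_{ij}$, and each $\pm\psi_j\pm\psi_j^T$ is a signed
permutation matrix. Circulants commute, so the symmetric matrix
\[
W=\sum_j\big(W_j\otimes\psi_j+W_j^T\otimes\psi_j^T\big)
\]
satisfies $W^2=4\ell I$. By the properties of the exponent sets, each of its
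$4^s\times4^s$ blocks is zero or a signed permutation matrix, and its diagonal
blocks are zero. Let $H$ be Sylvester's Hadamard matrix of order $4^s$. Then
$C=W(I\otimes H)$ has entries $0,\pm1$, zero diagonal and $CC^T=4^{s+1}\ell I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
The lower bound follows from \eqref{bound} and $(1+1/n)^{n/2}\le e^{1/2}$.

For the upper bound, fix $0<\eta<1$. Since $\log_210$ is irrational, finitely many
of its non-negative multiples leave no gap larger than $-\log_2(1-\eta)$ modulo
$1$. So for every large $\xi$, the interval $[(1-\eta)\xi,\xi]$ contains a number
$2^i10^j$ with $i,j\ge0$. Greedy subtraction then writes every $\ell\le n$ as a
sum of at most $\ln n/\ln(1/\eta)+O_\eta(1)$ Golay lengths. As $\eta$ is
arbitrary, some $s=o(\ln n)$ works for all $\ell\le n$, and $4^s=n^{o(1)}$.

Choose the largest $\ell$ with $n'=4^{s+1}(4\ell+2)\le n$. It is positive for
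large $n$. Lemma \ref{lem} gives an HCW with $n'$ gears and
$4w=n'-2\cdot4^{s+1}$. Since $n-n'<4^{s+2}$, we have $d:=n-4w<24\cdot4^s$. By
\eqref{eps} and $n'\ge n-d$, its suppression factor is below
$\sqrt2\,q^{-n'}(n-d)^{-(n-d)/2}$.

Now add a pair of fields $L',R'$ with the mass term $m\overline{L'}(r-qR')$, where
$r$ is the current Higgs site, and move the Higgs coupling to $R'$. This keeps
$\eps$ non-zero and divides it by at least $q$. After $n-n'$ such steps,
\[
\ln\Big[\eps\,\big(q\sqrt n\big)^n\Big]
\le\tfrac12\ln2+\tfrac12\big[n\ln n-(n-d)\ln(n-d)\big]
\le\tfrac12\ln2+\tfrac d2(1+\ln n).
\]
The right side is $n^{o(1)}$ and does not depend on $q$.
\end{proof}

\end{document}
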